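\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{\textbf{Stronger Inapproximability of Median and Center\\ in the Ulam Metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An \emph{Ulam median} of $n$ permutations of length $L$ minimizes the total Ulam distance to them, and an \emph{Ulam center} minimizes the largest distance. Fischer, Goldenberg, Habib, and Karthik C.~S.\ [ESA '25] proved that the median problem is NP-hard. The best known inapproximability factor for either problem is $35/34-\varepsilon\approx 1.029$, due to Azgor, Chakraborty, Cuong, Das, Habib, and Nguyen (2026). We raise this factor and bound how much further it can go.
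\begin{description}
\item[Hardness:] Both problems are NP-hard to approximate within $259/243-\varepsilon\approx1.066$, already for $n=O(\varepsilon^{-2})$. For $n=4$, the smallest hard case, they are NP-hard to approximate within $25/24-\varepsilon\approx1.042$.
\item[Limits of Hardness:] For every fixed $n\ge2$, the median can be approximated within $\frac54-\frac1{4\lfloor n/2\rfloor}$ in time $L^{O(\log L)}$. For four permutations this ratio is $9/8$.
\end{description}
\end{abstract}

\section{Introduction}

A committee of $n$ referees has ordered the same $L$ submissions in $n$ different ways, and it must announce one order. In \emph{rank aggregation}, one fixes a metric on permutations and announces a \emph{median}, whose total distance to the inputs is smallest, or a \emph{center}, whose largest distance to an input is smallest. We work throughout in the continuous setting, where every permutation is a candidate.

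Our metric is the \emph{Ulam distance}, which charges one unit for taking a symbol out and reinserting it anywhere. It is essentially the edit distance on strings without repeated symbols. Returning the best input gives a $2$-approximation for both objectives. For the median, Chakraborty, Das, and Krauthgamer~\cite{CDK21} were the first to do better, and the best ratio known in polynomial time is $1.968$~\cite{CDN26}. The known lower bounds are far from these ratios.

\subsection{Question 1: How Hard Is It to Approximate Ulam Median and Center?}

Exact computation is NP-hard for the center~\cite{BBGH15} and, by a theorem of Fischer, Goldenberg, Habib, and Karthik C.~S.~\cite{FGHK25}, for the median. Habib~\cite{Habib26} proved the latter with only four permutations, and Azgor, Chakraborty, Cuong, Das, and Nguyen~\cite{ACCDN26} proved hardness of approximation within $51/50-\varepsilon$. A joint paper of these authors~\cite{ACCDHN26} reaches $35/34-\varepsilon$ for both objectives, again with four permutations. To our knowledge, no larger factor is known for any number of inputs. Our main result more than doubles the excess over~$1$.

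\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, it is NP-hard to approximate the median or the center in the Ulam metric within a factor of $259/243-\varepsilon$, even for $O(\varepsilon^{-2})$ input permutations.
\end{theorem}

Both problems can be solved in polynomial time for three permutations~\cite{CDK21,CGJ21}, so four permutations are of special interest. A different reduction improves on~\cite{ACCDHN26} in this case too.

\begin{theorem}\label{thm:four}
For every $\varepsilon>0$, it is NP-hard to approximate the median or the center of four permutations in the Ulam metric within a factor of $25/24-\varepsilon$.
\end{theorem}

The only hardness result that we use is Chan's theorem on pairwise independent subgroups~\cite{Chan16}.

\subsection{Question 2: How Far Can Such Lower Bounds Go?}

All of the gap reductions above produce a bounded number of permutations. In this regime, the median has a polynomial-time $3/2$-approximation~\cite{CDK21}, and the ratio is $5/4$ for four permutations~\cite{ACCDHN26}. With quasi-polynomial time, we halve the excess over $1$ in both ratios.

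\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $n\ge2$ permutations of length $L\ge2$, computes a $\bigl(\frac54-\frac1{4\lfloor n/2\rfloor}\bigr)$-approximate Ulam median in time $L^{O(n\log(nL))}$.
\end{theorem}

Thus, unless NP has quasi-polynomial-time algorithms, the optimal hardness factor for the median lies in $[25/24,\,9/8]$ for four permutations, and its supremum over all fixed $n$ lies in $[259/243,\,5/4]$. In both cases our lower bound on the excess over $1$ is within a factor of four of the truth. The exact thresholds remain open.

\section{Proof Overview}

We account for the cost of a candidate median one symbol at a time. After aligning the candidate with every input, each symbol pays the number of inputs in which it is unmatched. Long blocks of auxiliary symbols, used in the same way in~\cite{FGHK25,ACCDHN26}, divide all permutations into \emph{slots}. Different inputs may put a symbol in different slots, but the median has to pick one. Both reductions encode their choices in this way.

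\subsection{Hardness for a Constant Number of Permutations}

The reduction of~\cite{ACCDHN26} spends several symbols on each constraint, and two of its inputs check the constraints. In our first reduction, a single symbol represents a whole clause
\[
(v_1=a_1)\vee(v_2=a_2)\vee(v_3=a_3)\vee(v_4=a_4)
\]
over ternary variables. There are four groups of $r$ inputs, and group $j$ puts the symbol in the slot of $v_j$. To pick a slot for the symbol is therefore to pick a literal that satisfies the clause.

We want the slot of a variable to give $r$ matches to the symbols asking for one chosen value, and essentially \emph{none} to the others. The usual gadget lists the blocks of symbols in two opposite orders. It is too weak for this purpose, since a median that copies one order matches every symbol in half of the inputs. Our \emph{selector} instead interleaves the three blocks with $r$ different offsets. We prove that no ordering can exploit more than a vanishing fraction of the offsets. In effect, a satisfied clause then costs $3r$ and a violated clause costs $4r$. It is hard to tell whether almost no clauses or almost $16/81$ of them must be violated, which gives the ratio $(3+16/81)/3=259/243$.

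\subsection{Hardness for Four Permutations}

As in~\cite{ACCDHN26}, we start from equations $x+y+z=b$ over $\F_2$, and each symbol chooses between a variable slot and a constraint slot. The parity gadget of that paper has eight symbols and lives in two fixed inputs. It costs $17$ if the equation is satisfied and $18$ otherwise. Ours has six symbols, uses all four inputs, and costs $12$ or $13$. The symbols are the vertices of an octahedron. Four alternating faces are ordered by the four inputs, and this turns the other four faces into directed cycles.

The difficulty is that a variable now occurs in two disjoint pairs of inputs, and the median may give it a different value in each pair. Adding symbols to check consistency would dilute the gap. We instead nest the blocks of two unrelated variables, so that an inconsistent outer variable destroys matches of the inner one. This costs nothing for honest solutions, and the penalty is just large enough to cancel the gain from cheating.

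\subsection{Approximation for a Constant Number of Permutations}

A median corresponds to a monotone walk in an $n$-dimensional grid, where each symbol is credited only for its best step. We describe walks by recursive halving and round a linear program on the recursion tree. The rounding loses only when both halves of a walk claim the same symbol. The two claims are independent and their probabilities sum to at most $1$, so they collide with probability at most $1/4$.

\section{Preliminaries}

\paragraph{Permutations and Ulam Distances.}
We write $[n]=\{1,\dots,n\}$, and $\mathbf 1[P]$ for the indicator of a statement $P$. A permutation of an alphabet $\Sigma$ is a string containing each symbol exactly once. With $\LCS$ denoting the length of a longest common subsequence, the Ulam distance satisfies $d_U(\pi,\sigma)=|\Sigma|-\LCS(\pi,\sigma)$~\cite{AD99}. A \emph{block} is a set of symbols with a fixed internal order, which is used wherever the block is written.

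\paragraph{Slots.}
A \emph{slotted instance} consists of $n$ permutations $\pi_i=\pi_{i,1}\cdots\pi_{i,J}$ of $\Sigma$, each cut into $J$ possibly empty pieces called slots. A \emph{slotted solution} is a permutation $\sigma=\sigma_1\cdots\sigma_J$ of $\Sigma$, together with a common subsequence of $\sigma_j$ and $\pi_{i,j}$ for all $i$ and $j$. The symbols of that subsequence are \emph{matched} in input $i$. Let $\mu(\xi)$ be the number of inputs in which the symbol $\xi$ is matched. The \emph{cost} of the solution is $\sum_{\xi\in\Sigma}(n-\mu(\xi))$. The next lemma is a many-slot version of the anchor argument of~\cite{ACCDHN26}.

\begin{lemma}[Anchors]\label{lem:anchors}
From a slotted instance with $n$ inputs, one can construct in polynomial time $n$ permutations whose optimal median cost equals the minimum cost of a slotted solution.
\end{lemma}
\begin{proof}
For each $j<J$, take a block of $n|\Sigma|+1$ fresh symbols, called an anchor, and insert it after slot $j$ of every input. Inserting the anchors into a slotted solution gives a permutation whose median cost is at most the slotted cost, which in turn is at most $n|\Sigma|$.

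Conversely, take an optimal median and fix a longest common subsequence with each input. These subsequences omit at most $n|\Sigma|$ symbols in total, so every anchor has a symbol that belongs to all of them. Choose one such symbol per anchor. The chosen symbols appear in the median in the order of their anchors. Cut the median at them and delete all anchor symbols. A symbol of $\pi_{i,j}$ that belongs to the $i$th subsequence lies in the $j$th piece. Hence we obtain a slotted solution of no larger cost.
\end{proof}

\paragraph{From Median to Center.}
The following reduction is due to Biedl, Brandenburg, and Deng~\cite{BBD09}. It was applied to the Ulam metric in~\cite{CGJ21,ACCDHN26}.

\begin{lemma}\label{lem:center}
From $n$ permutations, one can construct in polynomial time $n$ permutations whose optimal center cost equals the optimal median cost of the original ones.
\end{lemma}
\begin{proof}
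Let $D$ be the optimal median cost of $\pi_1,\dots,\pi_n$. Put $\Pi_i=\pi_i\pi_{i+1}\cdots\pi_{i+n-1}$, where indices are taken modulo $n$ and the $k$th factor is written in the $k$th of $n$ disjoint copies of the alphabet. The concatenation of $n$ copies of a median has distance at most $D$ to each $\Pi_i$. Conversely, restricting any $\sigma$ to each copy of the alphabet shows that $\sum_i d_U(\sigma,\Pi_i)\ge nD$.
\end{proof}

It therefore suffices to prove Theorems~\ref{thm:main} and~\ref{thm:four} for the median.

\subsection{Hardness of Constraint Satisfaction}

Let $G$ be a finite abelian group. A subgroup $C\le G^k$ is \emph{balanced pairwise independent} if any two coordinates of a uniformly random element of $C$ are uniform on $G^2$. An instance of \textsc{Max}-$C$ has disjoint sets of variables $V_1,\dots,V_k$ and a list of constraints $(\mathbf v,\mathbf b)$, where $\mathbf v\in V_1\times\dots\times V_k$ and $\mathbf b\in G^k$. An assignment $f$ of elements of $G$ to the variables satisfies $(\mathbf v,\mathbf b)$ if $(f(v_1),\dots,f(v_k))-\mathbf b\in C$. The \emph{value} of the instance is the largest fraction of constraints satisfied by an assignment.

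\begin{theorem}[Chan~\cite{Chan16}]\label{thm:chan}
Let $k\ge3$, let $C$ be a proper balanced pairwise independent subgroup of $G^k$, and let $\delta>0$ be a sufficiently small constant. It is NP-hard to distinguish instances of \textsc{Max}-$C$ of value at least $1-\delta$ from instances of value at most $|C|/|G|^k+\delta$.
\end{theorem}

Chan describes these $k$-partite instances as $k$-player games, given by a distribution over constraints. Rounding the probabilities and repeating constraints gives a list of polynomial length, at an arbitrarily small loss in $\delta$. Repeated entries of a list are treated as distinct, and unused variables are discarded.

\section{Hardness for a Constant Number of Permutations}\label{sec:many}

This section proves Theorem~\ref{thm:main}. We use the following gap problem.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.13\textwidth}|p{0.75\textwidth}|}
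\hline
\multicolumn{2}{|l|}{$\gamma$-\textsc{Gap Ulam Median}}\\\hline
\textbf{Input:} & Permutations $\pi_1,\dots,\pi_n$ of a common alphabet and a number $D>0$.\\\hline
\textbf{Question:} & Is $\min_\sigma\sum_i d_U(\sigma,\pi_i)$ at most $D$, or is it larger than $\gamma D$?\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:gap-many}
For every $0<\varepsilon<16/243$, the problem $(259/243-\varepsilon)$-\textsc{Gap Ulam Median} is NP-hard with $n=O(\varepsilon^{-2})$.
\end{theorem}

\subsection{Clauses over Ternary Variables}

A \emph{clause} is a disjunction $\bigvee_{j=1}^4(v_j=a_j)$ with $v_j\in V_j$ and $a_j\in\F_3=\{0,1,2\}$. A random assignment satisfies it with probability $65/81$. We first record the consequence of Chan's theorem that this is hard to beat.

\begin{lemma}\label{lem:clauses}
For every sufficiently small $\delta>0$, it is NP-hard to distinguish lists of clauses in which some assignment satisfies at least a $1-\delta$ fraction from lists in which every assignment satisfies at most a $65/81+\delta$ fraction.
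\end{lemma}
\begin{proof}
Let $C=\{(s,t,s+t,s-t):s,t\in\F_3\}$ be the tetracode. Any two of its four linear forms are linearly independent, so Theorem~\ref{thm:chan} applies with soundness $1/9+\delta$. Replace each constraint $(\mathbf v,\mathbf b)$ by the nine clauses $\bigvee_j(v_j=b_j+c_j)$ for $c\in C$. We claim that an assignment violates none of these clauses if it satisfies the constraint, and exactly two otherwise. The lemma follows, because $\frac29\cdot\frac89=\frac{16}{81}$.

The kernels of the four forms are the four lines through the origin of $\F_3^2$. Hence every nonzero codeword has exactly one zero, and every coordinate vanishes on exactly two nonzero codewords. In particular, the nine Hamming balls of radius $1$ around the codewords are disjoint. Each has nine elements, so they cover $\F_3^4$.

Fix an assignment $f$ and let $w=(f(v_j)-b_j)_j$. The violated clauses correspond to the codewords that differ from $w$ in all four coordinates. After translating by a codeword, we may assume that $w=0$ or that $w$ has a single nonzero coordinate $j$. In the first case no codeword qualifies. In the second case, exactly the two nonzero codewords that vanish at $j$ qualify.
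\end{proof}

\subsection{The Selector Gadget}

The key ingredient is a family of permutations of $3N$ symbols with three disjoint common subsequences of length $N$, such that no ordering does much better than $N$ even on average.

\begin{lemma}[Selector]\label{lem:selector}
Let $r\ge2$, $N=r^2$, and $\Gamma=\{0,1,2\}\times[N]$. There are explicit permutations $\rho_1,\dots,\rho_r$ of $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] For every $a$, the string $(a,1)(a,2)\cdots(a,N)$ is a subsequence of every $\rho_i$.
\item[(ii)] Every string $\tau$ over $\Gamma$ without repeated symbols satisfies $\sum_{i=1}^r\LCS(\tau,\rho_i)\le(1+8/\sqrt r)\,rN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the \emph{$i$-key} of $(a,t)$ to be the integer $t+ia$. Let $\rho_i$ list $\Gamma$ by increasing $i$-key, and by increasing $a$ among equal keys. Property (i) is immediate.

For (ii), fix a longest common subsequence of $\tau$ and $\rho_i$, and let $\ell_i$ be its length. Call two consecutive symbols of this subsequence an \emph{$i$-tie} if their $i$-keys are equal. The keys along the subsequence are nondecreasing and lie in $[N+2r]$. So there are at least $\ell_i-(N+2r)$ many $i$-ties.

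If $(a,t)$ and $(a',t')$ form an $i$-tie, then $a\ne a'$ and $i=(t-t')/(a'-a)$. Thus a pair of symbols is an $i$-tie for at most one $i$. Call a tie \emph{short} if the positions of its symbols in $\tau$ differ by at most $\sqrt r$, and \emph{long} otherwise. Since $|\tau|\le3N$, there are at most $3N\sqrt r$ short ties over all $i$ together. For a fixed $i$, the $i$-ties span intervals of $\tau$ with disjoint interiors, so at most $3N/\sqrt r$ of them are long. Altogether,
\[
\sum_i\ell_i\le r(N+2r)+3N\sqrt r+r\cdot\frac{3N}{\sqrt r}
=rN\Bigl(1+\frac2r+\frac6{\sqrt r}\Bigr)\le rN\Bigl(1+\frac8{\sqrt r}\Bigr).\qedhere
\]
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:gap-many}]
Let $\mathcal K$ be a list of clauses from Lemma~\ref{lem:clauses}. Let $r$ be a constant to be fixed later, and put $N=r^2$ and $\eta=8/\sqrt r$. We construct a slotted instance with one slot per variable, over the alphabet
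\[
\Sigma=\mathcal K\times[N]^4.
\]
For $v\in V_j$ and $(a,t)\in\Gamma$, let the block $B_v(a,t)$ consist of all symbols $(\kappa,t_1,\dots,t_4)$ such that the $j$th literal of $\kappa$ is $v=a$ and $t_j=t$.

There are $n=4r$ inputs, indexed by $(j,i)\in[4]\times[r]$. In input $(j,i)$, the slot of each $v\in V_j$ contains the blocks $B_v(a,t)$ in the order $\rho_i$. All other slots of that input are empty. Every input contains every symbol exactly once, and the construction takes polynomial time.

\medskip\noindent\textbf{Completeness.}
Suppose that $f$ satisfies at least a $1-\delta$ fraction of the clauses. For each satisfied clause, pick a true literal and put all symbols of the clause in the slot of that literal's variable. Order the symbols in the slot of $v$ as they appear in
\[
B_v(f(v),1)\,B_v(f(v),2)\cdots B_v(f(v),N).
\]
By Lemma~\ref{lem:selector}(i), we can match each of these symbols in $r$ inputs. Put the other symbols anywhere and leave them unmatched. The cost is at most $D:=(3+\delta)\,r|\Sigma|$.

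\medskip\noindent\textbf{Soundness.}
Suppose that no assignment satisfies more than a $65/81+\delta$ fraction, and consider any slotted solution. Let $g_v(a,t)$ be the maximum of $\mu(\xi)/r$ over the symbols $\xi\in B_v(a,t)$ that the solution puts in the slot of $v$, or $0$ if there are none. This slot is nonempty in only $r$ inputs, so $g_v(a,t)\in[0,1]$.

Fix $v\in V_j$. From each block with $g_v(a,t)>0$, choose a symbol attaining the maximum and rename it $(a,t)$. In the order of the solution, the chosen symbols form a string $\tau$ over $\Gamma$ without repetitions. Those that are matched in input $(j,i)$ form a common subsequence of $\tau$ and $\rho_i$. Therefore $r\sum_{a,t}g_v(a,t)\le\sum_i\LCS(\tau,\rho_i)$. By Lemma~\ref{lem:selector}(ii), the numbers
\[
p_v(a):=\frac1N\sum_{t=1}^N g_v(a,t)\in[0,1]\qquad\text{satisfy}\qquad\sum_a p_v(a)\le1+\eta.
\]
Hence there is a probability distribution $p'_v$ on $\{0,1,2\}$ with $p'_v(a)\ge p_v(a)/(1+\eta)\ge p_v(a)-\eta$ for all $a$. Let $F$ be the random assignment that draws each $F(v)$ independently from $p'_v$.

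Consider a clause $\kappa=\bigvee_j(v_j=a_j)$ and a symbol $\xi=(\kappa,t_1,\dots,t_4)$. If $\xi$ is matched at all, then it lies in the slot of some $v_j$. Thus
\[
\frac{\mu(\xi)}r\le\max_j g_{v_j}(a_j,t_j)\le1-\prod_{j=1}^4\bigl(1-g_{v_j}(a_j,t_j)\bigr).
\]
The indices $t_1,\dots,t_4$ range independently over $[N]$. So the average of $\mu(\xi)/r$ over the symbols of $\kappa$ is at most
\[
1-\prod_{j=1}^4\bigl(1-p_{v_j}(a_j)\bigr)\le1-\prod_{j=1}^4\bigl(1-p'_{v_j}(a_j)\bigr)+4\eta=\Pr[F\text{ satisfies }\kappa]+4\eta.
\]
The inequality holds because $1-\prod_j(1-p_j)$ is nondecreasing and $1$-Lipschitz in each coordinate on $[0,1]^4$. Averaging over $\kappa$ gives $\sum_\xi\mu(\xi)\le(65/81+\delta+4\eta)\,r|\Sigma|$. The cost of the solution is therefore
\[
4r|\Sigma|-\sum_\xi\mu(\xi)\ge\Bigl(\frac{259}{81}-\delta-\frac{32}{\sqrt r}\Bigr)r|\Sigma|.
\]
For sufficiently small $\delta$ and a suitable $r=O(\varepsilon^{-2})$, this exceeds $(259/243-\varepsilon)D$. Lemma~\ref{lem:anchors} completes the proof.
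\end{proof}

\begin{remark}
The permutations produced are pairwise distinct, so multisets are not needed. Inputs with different $j$ use different slots. Within a group, all blocks are nonempty, and for $i<i'$ the permutations $\rho_i$ and $\rho_{i'}$ order $(1,1)$ and $(0,i'+1)$ differently.
\end{remark}

\section{Hardness for Four Permutations}\label{sec:four}

This section proves Theorem~\ref{thm:four} in the following form.

\begin{theorem}\label{thm:gap-four}
For every $0<\varepsilon<1/24$, the problem $(25/24-\varepsilon)$-\textsc{Gap Ulam Median} is NP-hard with $n=4$.
\end{theorem}

We apply Theorem~\ref{thm:chan} to the subgroup $K=\{000,110,101,011\}$ of $\F_2^3$, a case that goes back to H{\aa}stad~\cite{Hastad01}. An instance is a list $E$ of equations $v_1+v_2+v_3=b$ with $v_j\in V_j$, and its value is either at least $1-\delta$ or at most $1/2+\delta$.

We replace the instance by its disjoint union with a copy in which the first and third parts are exchanged. This preserves the value. Afterwards, $V_1$ and $V_3$ can be perfectly matched into pairs of \emph{partners} that occur in equally many equations: match each variable with its copy.

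\subsection{The Construction}

The four inputs are indexed by $i=i_1i_2i_3\in K$. For each equation $e\colon v_1+v_2+v_3=b$ and each of its four solutions $s\in\F_2^3$, we create a \emph{gadget} $(e,s)$ with six fresh symbols. For $j\in[3]$ and $c\in\F_2$, it has one symbol with \emph{variable} $v_j$, \emph{type} $c$, and \emph{label} $s_j+c$. Within a gadget, we call this symbol $x_c$, $y_c$, or $z_c$ for $j=1,2,3$, respectively. In total, $|\Sigma|=24|E|$.

The symbols with the same variable, type $c$, and label $a$ form a block. We write it as $X_c^a$, $Y_c^a$, or $Z_c^a$ when the variable is in $V_1$, $V_2$, or $V_3$, respectively.

There is one \emph{gadget slot} for each gadget. There is also one \emph{variable slot} for each variable of $V_2$ and one for each pair of partners. The slots appear in any fixed order and have the following contents.

\begin{center}
\renewcommand{\arraystretch}{1.3}
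\begin{tabular}{cccc}
\toprule
Input & Gadget slot & Slot of a variable in $V_2$ & Slot of a pair of partners\\
\midrule
$000$ & $x_0\,z_0\,y_0$ & $Y_1^0\,Y_1^1$ & $Z_1^0\,X_1^0\,X_1^1\,Z_1^1$\\
$110$ & $x_1\,z_0\,y_1$ & $Y_0^0\,Y_0^1$ & $Z_1^1\,X_0^0\,X_0^1\,Z_1^0$\\
$101$ & $y_0\,z_1\,x_1$ & $Y_1^1\,Y_1^0$ & $Z_0^1\,X_0^1\,X_0^0\,Z_0^0$\\
$011$ & $y_1\,z_1\,x_0$ & $Y_0^1\,Y_0^0$ & $Z_0^0\,X_1^1\,X_1^0\,Z_0^1$\\
\bottomrule
\end{tabular}
\end{center}

Consider a symbol of type $c$ with variable in $V_j$. It lies in its gadget slot in the two inputs with $i_j=c$, and in its variable slot in the other two. Hence every input is a permutation, and $\mu(\xi)\le2$ in every slotted solution. Call $\xi$ \emph{good} if $\mu(\xi)=2$, and \emph{bad} otherwise. A good symbol costs $2$, and a bad symbol costs $3$ or $4$.

\begin{lemma}[Completeness]\label{lem:complete}
If an assignment $f$ satisfies at least $(1-\delta)|E|$ equations, then some slotted solution costs at most $(48+24\delta)|E|$.
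\end{lemma}
\begin{proof}
For each variable $v$, put its two blocks with label $f(v)+1$ in its variable slot. For $v\in V_2$, their order is irrelevant. For a pair of partners, let $a$ be the label of the chosen $X$-blocks. Use the order
\[
X_0^a\,Z_0^0\,Z_1^0\,X_1^a\qquad\text{or}\qquad X_1^a\,Z_0^1\,Z_1^1\,X_0^a,
\]
according to the label of the chosen $Z$-blocks. These orders agree with every row of the table, so all symbols placed so far can be made good.

In gadget $(e,s)$, the three remaining symbols have types $i_j=s_j+f(v_j)$. Put them in the gadget slot. If $f$ satisfies $e$, then $i=i_1i_2i_3\in K$, and we order them as in input $i$. Two distinct elements of $K$ agree in exactly one coordinate. So every other input has just one of these three symbols in this slot, and all three can be made good. If $f$ violates $e$, we leave them unmatched, at an extra cost of $6$ in each of the four gadgets of $e$.
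\end{proof}

\subsection{Soundness}

Fix any slotted solution $\sigma$. A good symbol is matched in both inputs that have it in the slot where $\sigma$ puts it. We therefore have the following rule:
\begin{quote}
$(\ast)$ If $\sigma$ and some input both have two given good symbols in the same given slot, then they order these two symbols in the same way.
\end{quote}

Call a block \emph{active} if it contains a good symbol that $\sigma$ puts in its variable slot. Two blocks with the same variable and type appear in opposite orders in two inputs. By $(\ast)$, at most one of them is active. We divide the variables into three classes:
\begin{itemize}
\item A variable is \emph{mixed} if it has two active blocks with different labels.
\item A variable is \emph{weak} if it belongs to $V_1$ and has at most one active block.
\item Every other variable is \emph{plain}.
\end{itemize}

\begin{lemma}[Nesting]\label{lem:nesting}
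The partner of a mixed variable of $V_3$ is weak.
\end{lemma}
\begin{proof}
If the partner is not weak, then $\sigma$ puts good symbols $\xi_0\in X_0^0\cup X_0^1$ and $\xi_1\in X_1^0\cup X_1^1$ in the shared slot. By the table and $(\ast)$, any good symbol of $Z_0^0\cup Z_1^0$ in this slot comes after $\xi_0$ and before $\xi_1$. Any good symbol of $Z_0^1\cup Z_1^1$ in this slot comes after $\xi_1$ and before $\xi_0$. So the two labels cannot both occur among the active $Z$-blocks.
\end{proof}

To reduce the number of cases, we now \emph{select} some blocks, including all active ones. For a mixed variable, select its two active blocks. For a plain variable, select two blocks with the same label. For a weak variable, select exactly one block. If $v$ is plain or weak, define $f(v)$ so that its selected blocks have label $f(v)+1$.

Call a symbol \emph{exposed} if its block is not selected. An exposed symbol is either bad, or good and placed in its gadget slot. For a gadget $(e,s)$, let $U_j\subseteq\F_2$ be the set of types of its exposed symbols with variable $v_j$. We call $U_j$ \emph{full} if $U_j=\F_2$. The symbol of type $c$ has label $s_j+c$, which gives the following description.
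\begin{itemize}
\item If $v_j$ is plain, then $U_j=\{s_j+f(v_j)\}$.
\item If $v_j$ is mixed, then $U_j$ is full for one value of $s_j$ and empty for the other.
\item If $v_1$ is weak, then $U_1$ is full for one value of $s_1$ and equals $\{s_1+f(v_1)\}$ for the other.
\end{itemize}

\begin{lemma}[Parity Gadget]\label{lem:gadget}
The number of bad symbols in a gadget is
\begin{enumerate}
\item[(a)] at least $1$ if $U_1\times U_2\times U_3$ contains a vector of odd weight, and in particular if all three sets are nonempty and one is full;
\item[(b)] at least $1$ if $U_1$ and $U_2$ are full;
\item[(c)] at least $2$ if $U_1$ and $U_2$ are full and $U_3$ is nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi\to\xi'$ if $\xi$ precedes $\xi'$ in the gadget slot of some input. The table gives the square $x_0\to y_0\to x_1\to y_1\to x_0$. It also gives one triangle for each vector of odd weight:
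\begin{align*}
&x_1\to z_0\to y_0\to x_1, && x_0\to z_0\to y_1\to x_0,\\
&x_0\to y_0\to z_1\to x_0, && x_1\to y_1\to z_1\to x_1.
\end{align*}
By $(\ast)$, a cycle of exposed symbols contains a bad symbol. This proves (a) and (b). For (c), take $c\in U_3$. The square and both triangles through $z_c$ are exposed. The only symbol on both triangles is $z_c$, and it is not on the square. So one bad symbol cannot meet all three cycles.
\end{proof}

We decode $\sigma$ to a random assignment $F$ with independent values. If $v$ is plain, then $F(v)=f(v)$. If $v$ is weak, then $F(v)=f(v)$ with probability $3/4$. If $v$ is mixed, then $F(v)$ is uniform.

\begin{lemma}[Decoding]\label{lem:decode}
Let $\beta_e$ be the total number of bad symbols in the four gadgets of the equation $e\colon v_1+v_2+v_3=b$. Then
\[
\beta_e\ \ge\ 4\Pr[F\text{ violates }e]+\mathbf 1[v_1\text{ is weak}]-\mathbf 1[v_3\text{ is mixed}].
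\]
\end{lemma}
\begin{proof}
As $s$ ranges over the four solutions of $e$, any two of its coordinates take each value in $\F_2^2$ exactly once. Hence, if $v_j$ is mixed or weak, then $U_j$ is full in exactly two gadgets. For any two such variables, there is exactly one gadget in which both sets are full. The set of a plain or weak variable is never empty. Below, (a)--(c) refer to Lemma~\ref{lem:gadget}.

\smallskip\noindent\emph{Case 1: No variable of $e$ is mixed.}
Let $\nu=\mathbf 1[f\text{ violates }e]$. In every gadget, $U_1\times U_2\times U_3$ contains $(s_j+f(v_j))_j$, which has odd weight if $\nu=1$. So $\beta_e\ge4\nu$ by (a), which is the claim when $v_1$ is plain. If $v_1$ is weak, the two gadgets with $U_1$ full also give $\beta_e\ge2$ by (a). Thus $\beta_e\ge2+2\nu=4(\frac14+\frac\nu2)+1$, as claimed.

\smallskip
In the remaining cases some variable is mixed, so $4\Pr[F\text{ violates }e]=2$.

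\smallskip\noindent\emph{Case 2: $v_3$ is plain, and $v_1$ or $v_2$ is mixed.}
\begin{itemize}
\item If one of $v_1,v_2$ is mixed and the other is plain, then (a) applies to two gadgets, so $\beta_e\ge2$.
\item If both are mixed, then (c) applies to one gadget, so $\beta_e\ge2$.
\item If $v_1$ is weak and $v_2$ is mixed, consider the two gadgets with $U_2$ full. Part (c) applies to one and (a) to the other, so $\beta_e\ge3$.
\end{itemize}

\noindent\emph{Case 3: $v_3$ is mixed and $v_1$ is not weak.}
We need $\beta_e\ge1$. If $v_1$ and $v_2$ are both mixed, then (b) applies to some gadget. Otherwise at most two variables are mixed. Their sets are simultaneously full in some gadget, and (a) applies to it.

\smallskip\noindent\emph{Case 4: $v_3$ is mixed and $v_1$ is weak.}
We need $\beta_e\ge2$. If $v_2$ is plain, then (a) applies to both gadgets with $U_3$ full. If $v_2$ is mixed, consider the gadget with $U_1,U_2$ full and the gadget with $U_2,U_3$ full. If they coincide, then (c) applies. Otherwise (b) applies to the first and (a) to the second.
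\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap-four}]
If the value of $E$ is at least $1-\delta$, then Lemma~\ref{lem:complete} gives a slotted solution of cost at most $D:=(48+24\delta)|E|$.

Suppose that the value is at most $1/2+\delta$, and take any slotted solution. Partners occur in equally many equations, so Lemma~\ref{lem:nesting} gives
\[
\sum_{e\in E}\mathbf 1[\text{the first variable of $e$ is weak}]\ \ge\ \sum_{e\in E}\mathbf 1[\text{the third variable of $e$ is mixed}].
\]
Summing Lemma~\ref{lem:decode} over all equations now shows that the number of bad symbols is at least $4\sum_e\Pr[F\text{ violates }e]\ge(2-4\delta)|E|$. Hence the cost is at least $(50-4\delta)|E|$. For sufficiently small $\delta$, this exceeds $(25/24-\varepsilon)D$. Lemma~\ref{lem:anchors} completes the proof.
\end{proof}

\section{Approximation for a Constant Number of Permutations}\label{sec:alg}

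This section proves Theorem~\ref{thm:alg}. The alignment grid comes from the classical dynamic program for median strings~\cite{Sankoff75}, which is also used in~\cite{CDK21}. Recursive halving of walks~\cite{CP05} and top-down rounding of linear programs on trees~\cite{GKR00,GLL19} are techniques from network design. Our contribution is to apply them to this problem and to bound the loss by a constant fraction of the cost (Lemma~\ref{lem:round}).

\subsection{Alignments and the Linear Program}

Let $\pi_1,\dots,\pi_n$ be permutations of $\Sigma$ with $|\Sigma|=L$, and put $h=\lceil\log_2(nL)\rceil$. A \emph{cut} is a vector $p\in\{0,\dots,L\}^n$. Suppose that $\emptyset\ne T\subseteq[n]$ and $\pi_i[p_i+1]=\xi$ for all $i\in T$. Then increasing the coordinates in $T$ by one is a \emph{$\xi$-step} of \emph{width} $|T|$. We also allow idle steps, which do nothing. An \emph{alignment} $P$ is a walk of exactly $2^h$ steps from $(0,\dots,0)$ to $(L,\dots,L)$. Let $W_P(\xi)\ge1$ be the largest width of a $\xi$-step in $P$. The cost of $P$ is $\sum_\xi(n-W_P(\xi))$.

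\begin{lemma}\label{lem:align}
The minimum cost of an alignment equals the optimal median cost. An alignment can be turned in polynomial time into a permutation of no larger cost.
\end{lemma}
\begin{proof}
Given $P$, choose a widest step for each symbol and list the symbols in the order of these steps. The symbols whose chosen step advances coordinate $i$ form a common subsequence with $\pi_i$. So this permutation costs no more than $P$.

Conversely, fix a median and a longest common subsequence with each input, and scan the median from left to right. For a symbol $\xi$, let $T$ be the set of inputs whose subsequence contains $\xi$. If $T\neq\emptyset$, advance each $i\in T$ by steps of width one until its next symbol is $\xi$, and then take the $\xi$-step on $T$. At the end, advance all coordinates to $L$. This takes at most $nL$ steps, and we pad with idle steps. The resulting alignment costs no more than the median.
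\end{proof}

We define a tree of depth $h$. A node $u$ at depth $t$ carries two cuts $(p,p')$ that are joined by a walk of $2^{h-t}$ steps. The root carries $(0,\dots,0)$ and $(L,\dots,L)$. If $t<h$, then for every midpoint $q$ of such a walk, $u$ has two children $uq0$ and $uq1$, carrying $(p,q)$ and $(q,p')$. Each leaf is thus a single step. A node has at most $2(L+1)^n$ children, so the tree can be built in time $L^{O(n\log(nL))}$.

Let $w_u^\xi$ be the number of inputs $i$ for which $\xi$ occurs among $\pi_i[p_i+1],\dots,\pi_i[p'_i]$. Then $w^\xi_{\mathrm{root}}=n$ and $w_u^\xi=w^\xi_{uq0}+w^\xi_{uq1}$. If a leaf $\ell$ is a $\xi$-step, then $w_\ell^\xi$ is its width.

The linear program has nonnegative variables $y_u$, $y_{uq}$, and $z_u^\xi$. For all internal nodes $u$, midpoints $q$, and symbols $\xi$, it requires
\begin{align*}
y_{\mathrm{root}}&=1, & y_u&=\sum_q y_{uq}, & y_{uq0}=y_{uq1}&=y_{uq},\\
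z^\xi_{\mathrm{root}}&=1, & z^\xi_u&=\sum_q\bigl(z^\xi_{uq0}+z^\xi_{uq1}\bigr), & z^\xi_{uq0}+z^\xi_{uq1}&\le y_{uq}.
\end{align*}
It also requires $z_\ell^\xi=0$ for every leaf $\ell$ that is not a $\xi$-step. The objective is to minimize $\sum_\xi c_\xi$, where
\[
c_\xi:=n-\sum_{\text{leaves }\ell}z_\ell^\xi w_\ell^\xi.
\]
Every alignment gives a feasible solution of the same cost: let $y$ indicate its recursive halving, and let $z^\xi$ indicate the path from the root to a widest $\xi$-step. By Lemma~\ref{lem:align}, the optimum of the program is at most the optimal median cost.

\subsection{Rounding}

Fix an optimal solution. Each internal node $u$ with $y_u>0$ independently chooses a midpoint $q$ with probability $y_{uq}/y_u$. The root is \emph{reached}, and if a reached node $u$ chooses $q$, then $uq0$ and $uq1$ are reached. Each node $u$ is reached with probability $y_u$. The reached leaves form an alignment $P$.

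\begin{lemma}\label{lem:round}
Let $\theta=1-1/\lfloor n/2\rfloor$. Every symbol $\xi$ satisfies $\E[n-W_P(\xi)]\le(1+\theta/4)\,c_\xi$.
\end{lemma}
\begin{proof}
We drop the superscript $\xi$. For the analysis, \emph{mark} each reached leaf $\ell$ independently with probability $z_\ell/y_\ell$. Then $\ell$ is marked with overall probability $z_\ell$, and only $\xi$-steps are marked. The values $z_\ell$ of the leaves below $u$ sum to $z_u$. Hence, given that $u$ is reached, its subtree contains a marked leaf with probability at most $z_u/y_u$.

Let $M_u$ be the maximum of $w_\ell-1$ over the marked leaves in the subtree of $u$, or $0$ if there are none. Then $W_P(\xi)\ge1+M_{\mathrm{root}}$. If a reached node $u$ chooses $q$, then
\[
M_u=M_{uq0}+M_{uq1}-\min(M_{uq0},M_{uq1}).
\]
Let $\lambda_{uq}$ be the expectation of this minimum, given that $u$ is reached and chooses $q$. Expanding the recurrence and using $\sum_\ell z_\ell=1$, we obtain
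\begin{equation}\label{eq:expand}
\E[W_P(\xi)]\ge1+\sum_\ell z_\ell(w_\ell-1)-\sum_{u,q}y_{uq}\lambda_{uq}=n-c_\xi-\sum_{u,q}y_{uq}\lambda_{uq},
\end{equation}
where terms with $y_{uq}=0$ are omitted.

Fix $u$ and $q$. Put $x_b=z_{uqb}/y_{uq}$ for $b\in\{0,1\}$, and $\omega=\min(w_{uq0},w_{uq1})$. Since $\omega\le\lfloor n/2\rfloor$, the minimum is at most $\max(\omega-1,0)\le\theta\omega$. It is nonzero only if both subtrees contain a marked leaf. These two events are conditionally independent, with probabilities at most $x_0$ and $x_1$. Moreover, $x_0+x_1\le1$ implies $x_0x_1\le(x_0+x_1)/4$. Therefore
\[
\lambda_{uq}\le\theta\omega\,x_0x_1\le\frac\theta4\bigl(x_0w_{uq1}+x_1w_{uq0}\bigr)=\frac\theta4\sum_{b\in\{0,1\}}x_b\,(w_u-w_{uqb}).
\]
After multiplying by $y_{uq}$, the sum over $u$ and $q$ telescopes:
\[
\sum_{u,q}y_{uq}\lambda_{uq}\le\frac\theta4\Bigl(\sum_{u\text{ internal}}z_uw_u-\sum_{u\ne\mathrm{root}}z_uw_u\Bigr)=\frac\theta4\Bigl(n-\sum_\ell z_\ell w_\ell\Bigr)=\frac\theta4\,c_\xi.
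\]
Together with~\eqref{eq:expand}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:round}, the expected cost of $P$ is at most $1+\frac\theta4=\frac54-\frac1{4\lfloor n/2\rfloor}$ times the optimal median cost. It remains to remove the randomness. For each $\xi$ and $k$, the probability that all reached $\xi$-steps have width at most $k$ can be computed bottom-up, by multiplying over the two children and averaging over the midpoint. The same holds after the choices of some nodes have been fixed. We can therefore fix the choices one at a time without increasing the conditional expected cost. Lemma~\ref{lem:align} turns the resulting alignment into a permutation. All steps, including solving the linear program, take time $L^{O(n\log(nL))}$.
\end{proof}

\begin{thebibliography}{ACCDHN26}

\bibitem[ACCDHN26]{ACCDHN26}
Sk Ruhul Azgor, Diptarka Chakraborty, Le Van Cuong, Debarati Das, Mursalin Habib, and Tien Long Nguyen.
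Ulam rank aggregation is hard to approximate for four rankings. arXiv:2609.05874, 2026.

\bibitem[ACCDN26]{ACCDN26}
Sk Ruhul Azgor, Diptarka Chakraborty, Le Van Cuong, Debarati Das, and Tien Long Nguyen.
Hardness of approximation of rank aggregation on Ulam metric. arXiv:2608.29180, 2026.

\bibitem[AD99]{AD99}
David Aldous and Persi Diaconis.
Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem.
\emph{Bull. Amer. Math. Soc.}, 36(4):413--432, 1999.

\bibitem[BBD09]{BBD09}
Therese Biedl, Franz J. Brandenburg, and Xiaotie Deng.
On the complexity of crossings in permutations. \emph{Discrete Math.}, 309(7):1813--1823, 2009.

\bibitem[BBGH15]{BBGH15}
Christian Bachmaier, Franz J. Brandenburg, Andreas Glei{\ss}ner, and Andreas Hofmeier.
On the hardness of maximum rank aggregation problems. \emph{J. Discrete Algorithms}, 31:2--13, 2015.

\bibitem[CDK21]{CDK21}
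Diptarka Chakraborty, Debarati Das, and Robert Krauthgamer.
Approximating the median under the Ulam metric. In \emph{SODA}, pages 761--775, 2021.

\bibitem[CDN26]{CDN26}
Amir Carmel, Debarati Das, and Tien-Long Nguyen.
A scalable and unified framework to weighted rank aggregation. arXiv:2605.09653, 2026.

\bibitem[CGJ21]{CGJ21}
Diptarka Chakraborty, Kshitij Gajjar, and Agastya Vibhuti Jha.
Approximating the center ranking under Ulam. In \emph{FSTTCS}, pages 12:1--12:21, 2021.

\bibitem[Cha16]{Chan16}
Siu On Chan.
Approximation resistance from pairwise-independent subgroups. \emph{J. ACM}, 63(3), 2016.

\bibitem[CP05]{CP05}
Chandra Chekuri and Martin P\'al.
A recursive greedy algorithm for walks in directed graphs. In \emph{FOCS}, 2005.

\bibitem[FGHK25]{FGHK25}
Nick Fischer, Elazar Goldenberg, Mursalin Habib, and Karthik C.~S.
Hardness of median and center in the Ulam metric. In \emph{ESA}, 2025. arXiv:2504.16437.

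\bibitem[GKR00]{GKR00}
Naveen Garg, Goran Konjevod, and R.~Ravi.
A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms}, 37(1):66--84, 2000.

\bibitem[GLL19]{GLL19}
Fabrizio Grandoni, Bundit Laekhanukit, and Shi Li.
$O(\log^2k/\log\log k)$-approximation algorithm for directed Steiner tree: a tight quasi-polynomial-time algorithm. In \emph{STOC}, 2019.

\bibitem[Hab26]{Habib26}
Mursalin Habib.
Ulam median is NP-hard for four permutations. arXiv:2608.05544, 2026.

\bibitem[H{\aa}s01]{Hastad01}
Johan H{\aa}stad.
Some optimal inapproximability results. \emph{J. ACM}, 48(4):798--859, 2001.

\bibitem[San75]{Sankoff75}
David Sankoff.
Minimal mutation trees of sequences. \emph{SIAM J. Appl. Math.}, 28(1):35--42, 1975.

\end{thebibliography}

\end{document}
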